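\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{\bf Nonlinear Supersymmetry on Surfaces of Variable Curvature
in Magnetic Field and Quasi-Exactly Solvable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holomorphic supersymmetry of arbitrary order $n$ for a charged particle
has been known on surfaces of constant curvature. We construct it, for
every $n$, on all surfaces whose inverse conformal factor is a
biquadratic polynomial. The main series carries a four-parameter
magnetic field. It contains the known planar, spherical and hyperbolic
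systems, while its generic member has no continuous symmetry. For
$n\ge5$ this series and three further ones are proved to be the only
realizations on surfaces without Killing vectors. On a triaxially
deformed sphere with magnetic flux $\Phi$, we obtain $n\Phi$ energy
levels as the eigenvalues of an explicit two-spin matrix. We also show
that every real one-dimensional $\cal N$-fold supersymmetry of type A is
a reduction of a holomorphic one on a surface of revolution, which
answers a question of Klishevich and Plyushchay.
\end{abstract}

\section{Introduction}

Supersymmetric quantum mechanics becomes nonlinear when its supercharges
are differential operators of higher order \cite{AIS,Ply}. Such charges
are easy to write down classically, but they rarely survive
quantization. The one-dimensional systems in which they do are closely
tied to the quasi-exactly solvable (QES) ones \cite{KP0,AST,Tan,Tur}.

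Klishevich and Plyushchay \cite{KP} carried this subject to two
dimensions. They showed that a planar spin-$1/2$ particle with
gyromagnetic ratio $2n$ has a supercharge of degree $n$ in one complex
momentum if the magnetic field obeys $\partial^2B=\omega^2B$. The field
is then exponential or quadratic. They derived the necessity of this
equation for $n=2$, and reduced the fields with a continuous symmetry to
one-dimensional QES problems. They also asked whether the general
$\cal N$-fold supersymmetry of Ref.~\cite{AST} comes from a holomorphic
supersymmetry in a curved geometry. Later they identified the condition
on $B$ with the Dolan--Grady relations \cite{KP1}, and proved that on a
surface these relations force the curvature to be constant \cite{KP2}.

For variable curvature, the holomorphic supercharges that we know from
the literature have order one or two. They come from the factorization
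chains of Ferapontov and Veselov \cite{FV}, which continue further only
at constant curvature. Recently Cebrian and Plyushchay \cite{CP} obtained
one-dimensional supersymmetry of the second order by reducing
non-holomorphic composite charges on surfaces of revolution.

Here we give up the Dolan--Grady relations and require only that the
supercharge contain no derivative in $\bar z$. Its coefficients, the
metric, the magnetic fields and the scalar potentials are all unknown.
We find that the restriction to constant curvature disappears, although
the problem remains rigid enough to be classified.

Section \ref{form} brings a holomorphic supercharge to a normal form and
settles the necessity of the planar condition for all $n\ge2$. Section
\ref{exist} constructs four series of systems, and Section \ref{class}
proves their completeness. In Section \ref{sphere} we solve the spectral
problem for the zero modes on a sphere without continuous symmetry.
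Section \ref{red} treats the reduction to one dimension. A summary and
the remaining problems close the paper.

\section{Holomorphic supercharges on a surface}
\label{form}

All data are real analytic. Except in Section \ref{sphere}, the
discussion is local. We write the metric as $\lambda(dx^2+dy^2)$ and put
$$
 z=\tfrac12(x+iy),\quad t=\bar z,\quad
 \partial=\partial_x-i\partial_y,\quad \D=\lambda^{-1}\partial .
$$
The Gaussian curvature is
$K=-\frac1{2\lambda}\partial\bar\partial\ln\lambda$. Consider two
Hamiltonians with real vector and scalar potentials,
\begin{equation}\label{Hpm}
 H_\pm=\frac1{2\lambda}({\bf p}+{\bf A}_\pm)^2+U_\pm,
\end{equation}
and magnetic fields $B_\pm=\lambda^{-1}\mathop{\rm curl}{\bf A}_\pm$.
A {\it holomorphic supercharge of order $n$} is an operator
\begin{equation}\label{def}
 Q=\sum_{k=0}^nq_k(x,y)\,\partial^k,\qquad q_n\ne0,\qquad QH_-=H_+Q.
\end{equation}
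Then $Q\sigma_+$ and its adjoint are odd integrals of
$H=\mathop{\rm diag}(H_+,H_-)$, and their anticommutator is a central
element of order $2n$.

For one Hamiltonian of the form (\ref{Hpm}) let $W=A_2+iA_1$ and
$Z=\partial+W$, so that
$2H=\lambda^{-1}(\bar W-\bar\partial)Z+B+2U$. If $\partial\chi=W$, then
\begin{equation}\label{L}
 \cL=-2e^\chi He^{-\chi}=(\bar\partial+v)\D+w,\qquad
 \D v=-2(B+K),\quad w=-B-2U.
\end{equation}
The freedom in $\chi$ adds a function of $t$ to $v$. Conversely, every
operator (\ref{L}) with real $\D v$ and $w$ arises from a Hamiltonian,
unique up to a gauge transformation.

Choose a function $s$ with $\D s=1$ and put $u=\bar\partial s$. We use
$(s,t)$ as coordinates on the complexified surface. In them
\begin{equation}\label{st}
 \D=\partial_s,\qquad \bar\partial=\partial_t+u\partial_s,\qquad
 u_s=\bar\partial\ln\lambda,\qquad u_{ss}=-2K.
\end{equation}
Writing $p$ for the operator $\D$, we have
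$$
 \cL=\partial_t\,p+T,\qquad T=up^2+vp+w.
$$
Two freedoms will be used repeatedly. A shift of $s$ adds an arbitrary
function of $t$ to $u$. A holomorphic change of $z$ multiplies $\D$ by
an arbitrary nonvanishing function of $t$.

Bring both $H_\pm$ to the form (\ref{L}). Since $[\cL_\pm,t]=p$ and
$[Q,t]=0$, the relation (\ref{def}) implies $[Q,p]=0$. Hence $Q$ is a
polynomial in $p$ whose coefficients depend on $t$ only. The choice of
$\chi_+$ makes it monic:
$$
 Q=P(p)=p^n+\tau_1(t)p^{n-1}+\tau_2(t)p^{n-2}+\dots
$$
The relation (\ref{def}) becomes
\begin{equation}\label{PT}
 PT_--pP_t=T_+P.
\end{equation}
Its coefficients at $p^{n+1}$ and $p^n$ give
\begin{equation}\label{top}
 v_+-v_-=nu_s,\qquad
 w_+-w_-=n(v_-)_s+\tbinom n2u_{ss}
 -\lambda^{-1}\bar\partial(\lambda\tau_1).
\end{equation}
The last term is therefore real. If $\tau_1\ne0$, we can change $z$ to
make $\tau_1=1$. Then $\lambda_y=0$, and the metric has a Killing vector.
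If $\tau_1=0$, Eq. (\ref{top}) says that
\begin{equation}\label{pauli}
 B_\pm=B\pm\tfrac n2K,\qquad U_\pm=U\pm\tfrac n2B
\end{equation}
for some real $B$ and $U$. The coefficient at $p^{n-1}$ then reads
\begin{equation}\label{tau2}
 n\left(\tfrac{n^2+2}6K-2U\right)_s=\tau_2'+2\tau_2u_s.
\end{equation}

As a first application take the planar system of Ref.~\cite{KP}, with
$\lambda=1$, $B_\pm=B$ and $U_\pm=\pm\frac n2B$. Let $B$ be
non-constant and $n\ge2$. Put $\tau_k=0$ for $k>n$. The coefficient at
$p^{n-1}$ in (\ref{PT}) is $2\tau_1B=\tau_2'$. A real function of $t$
alone is constant, so $\tau_1=0$ and $\tau_2$ is constant. The next
coefficient is
$$
 \tfrac16n(n^2-1)\,\partial^2B+4\tau_2B=\tau_3'.
$$
For $n\ge3$ the one after it reduces, by this equation, to
$6\tau_3B=\tau_4'$, whence $\tau_3=0$. Thus {\it the equation
$\partial^2B=\omega^2B$ is necessary for every $n\ge2$, even if the
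supercharge may have variable coefficients.}

\section{Quantum $n$-supersymmetry: biquadratic metrics}
\label{exist}

Let $N(z,\bar z)>0$ and $L(z,\bar z)$ be real polynomials. We take $N$ of
degree at most two in each variable, and $L$ of degree at most one in
each. Put
\begin{equation}\label{om}
 \lambda=\frac1N,\qquad
 \omega^2=\tfrac14(\partial N)^2-\tfrac12N\partial^2N.
\end{equation}
Since $\partial\omega^2=-\frac12N\partial^3N=0$, the quantity $\omega^2$
is a polynomial in $t$. Define
$$
 \Pi_m(p;\kappa)=\prod_{k=1}^m
 \Bigl(p-\bigl(k-\tfrac{m+1}2\bigr)\kappa\Bigr).
$$
Let $\bf A$ be a potential of the field $B$, let $Z$ be built from it, and
let $\boldsymbol\Omega=\frac12(-\partial_y\ln N,\partial_x\ln N)$ be the
spin connection.

\medskip\noindent{\bf Existence.} {\it For every $n\ge1$ the Hamiltonian
\begin{equation}\label{H}
 H=\frac N2\Bigl({\bf p}+{\bf A}
 +\frac n2\sigma_3\boldsymbol\Omega\Bigr)^2
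 +\frac n2B\sigma_3+\eta K
\end{equation}
has the holomorphic supercharge
\begin{equation}\label{Q}
 Q=N^{-n/4}P(NZ)\,N^{-n/4}
\end{equation}
in each of the following cases:}
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
 &B&\eta&P(p)\\\hline
 {\rm I}&L/\sqrt N&(n^2+3)/16&\Pi_n(p;\omega)\\
 {\rm II}&\beta K&1/4&\Pi_n(p;2\omega)\\
 {\rm III}&0&(k(n-k)+1)/4&\Pi_k(p;2\omega)\,\Pi_{n-k}(p;2\omega)\\
 {\rm IV}&0&(n^2+4-4\theta^2)/16&
 \Pi_{n/2}(p-\theta\omega;2\omega)\,\Pi_{n/2}(p+\theta\omega;2\omega)
\end{array}
$$
{\it Here $\beta$ and $\theta^2$ are real constants and $k$ is an integer
with $0<k<n$. In series {\rm IV} the order $n$ is even.}
\medskip

Each $P$ depends polynomially on $\omega^2$. Series I contains the
systems of Refs.~\cite{KP,KP2}. The choice $N=1$ gives the plane with
the quadratic field. The choice $N=z\bar z$ gives the plane with the
general exponential field, $\ln z$ being the flat coordinate. The choice
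$N=(1\pm z\bar z)^2$ gives the sphere and the hyperbolic plane.

We first put the conditions on $N$ and $L$ in a covariant form. For any
metric, the quantity
$\Theta=\partial^2\ln\lambda-\frac12(\partial\ln\lambda)^2$ obeys
$\bar\partial\Theta=-2\lambda\partial K$. Eq. (\ref{om}) says that
$\Theta=2\lambda^2\omega^2$, and so
\begin{equation}\label{cov}
 \lambda\,\partial K=-\bar\partial(\lambda^2\omega^2),\qquad
 \partial\omega^2=0.
\end{equation}
These equations hold in every conformal coordinate if $\omega$ is
rescaled together with $\D$.

Conversely, suppose that a metric obeys (\ref{cov}) for some $\omega^2$.
Then $\Theta-2\lambda^2\omega^2$ is holomorphic. Under a change of $z$
it acquires a Schwarzian derivative, so it can be made zero. In the new
coordinate (\ref{om}) holds, $\partial^3N=0$, and the real function $N$
is biquadratic. In the same coordinate,
\begin{equation}\label{BL}
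 (\D^2-\omega^2)\bigl(L/\sqrt N\bigr)=N^{3/2}\partial^2L
\end{equation}
for any function $L$. Hence the fields of series I are exactly the real
solutions of $\D^2B=\omega^2B$.

We now prove the existence statement. With
$\chi_\pm=\chi\pm\frac n4\ln N$, the operator (\ref{Q}) turns into
$P(p)$, and $v_+-v_-=nu_s$. It is therefore enough to exhibit $T_\pm$
that obey (\ref{PT}) and have the right fields and potentials. We may
assume $\omega\ne0$. Indeed, $\omega^2\not\equiv0$ for generic $N$, and
the identity $QH_-=H_+Q$ passes to the remaining points and polynomials
by continuity.

Choose the coordinate in which $\omega=1$. Then $P_t=0$, and (\ref{cov})
reads $K_s=-2u_s$. After a shift of $s$ we have $K=-2u$. By (\ref{st}),
$u_{ss}=4u$, that is,
\begin{equation}\label{u}
 u=u_+(t)e^{2s}+u_-(t)e^{-2s}.
\end{equation}
For constants $\alpha_1,\alpha_2$ define
\begin{equation}\label{Ta}
 T(\alpha_1,\alpha_2)=\sum_{\epsilon=\pm}u_\epsilon e^{2\epsilon s}
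 \prod_{i=1,2}\bigl(p+\epsilon(1-\alpha_i)\bigr).
\end{equation}
This operator has $v=\frac12(2-\alpha_1-\alpha_2)u_s$ and
$w=(\alpha_1-1)(\alpha_2-1)u$. By (\ref{L}) its field and potential are
\begin{equation}\label{BU}
 -\tfrac12(\alpha_1+\alpha_2)K\qquad\text{and}\qquad
 \tfrac14(\alpha_1\alpha_2+1)K.
\end{equation}

Call a progression $\mu,\mu+\kappa,\dots,\mu+r\kappa$ a {\it
$\kappa$-string}, with lower end $\mu$ and upper end $\mu+r\kappa$.
Suppose that the roots of $P$ form two $2$-strings, whose upper ends are
the numbers $\alpha_i-1$ and whose lower ends are the numbers
$1-\alpha_i$. Then
$$
 \frac{P(p+2\epsilon)}{P(p)}=\prod_{i=1,2}
 \frac{p+\epsilon(1+\alpha_i)}{p+\epsilon(1-\alpha_i)}.
$$
Since $P(p)e^{\kappa s}=e^{\kappa s}P(p+\kappa)$, it follows that
$$
 P\,T(\alpha_1,\alpha_2)=T(-\alpha_1,-\alpha_2)\,P.
$$
By (\ref{BU}), the choice $(\alpha_1,\alpha_2)=(k,n-k)$ gives series III,
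and $\alpha_{1,2}=\frac n2\pm\theta$ gives series IV. The choice
$\alpha_{1,2}=\frac12(n\pm1)$ gives series I with $B=0$; for $n=1$ the
second string is empty and its factor equals one. For the single string
$P=\Pi_n(p;2)$ the same argument gives
$P\,T(n,-2\beta)=T(-n,-2\beta)\,P$, which is series II.

It remains to switch on the field of series I. It has the form
$B=b_+(t)e^s+b_-(t)e^{-s}$ and adds to $T_\pm$ the terms
$$
 -2B_s\,p-(1\pm n)B=-2\sum_{\epsilon=\pm}\epsilon\,b_\epsilon
 e^{\epsilon s}\Bigl(p+\epsilon\,\frac{1\pm n}2\Bigr).
$$
They are intertwined by $\Pi_n(p;1)$, because
$$
 \Pi_n(p+\epsilon;1)\Bigl(p-\epsilon\,\frac{n-1}2\Bigr)
 =\Bigl(p+\epsilon\,\frac{n+1}2\Bigr)\Pi_n(p;1).
$$
This completes the proof.

\section{Quantum $n$-supersymmetry: general metric}
\label{class}

At low orders there is no restriction on the metric. The case $n=1$ is
the usual Pauli supersymmetry. For $n=2$ one may take $P=p^2$ and
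$T_-=up^2$, which is a chain of Ref.~\cite{FV}. At high orders the
situation is different.

\medskip\noindent{\bf Completeness.} {\it Let $n\ge5$, and let no open
part of the surface admit a Killing vector. Then, near every point of an
open dense set, any system (\ref{Hpm}), (\ref{def}) belongs to one of the
series {\rm I--IV}. This holds up to a holomorphic change of $z$, gauge
transformations, an additive constant in $H$ and a constant factor in
$Q$.}
\medskip

Under these assumptions $\tau_1=0$, so (\ref{pauli}) and (\ref{tau2})
hold and the roots of $P$ sum to zero. We first draw some consequences of
reality. Then we determine how $T_-$ depends on $s$, and finally we
combine the two.

\subsection{Reality conditions}

A non-constant real function $F$ cannot obey $F_{ss}=0$. Otherwise a
change of $z$ makes $F_s=1$. Then $\partial F=\lambda$ is real, so $F$ and
$\lambda$ do not depend on $y$. In particular $K_{ss}\not\equiv0$, since
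a constant $K$ also gives Killing vectors. We also note that the
Laplacian $\Delta=\D\bar\partial$ satisfies, by (\ref{st}),
\begin{equation}\label{lap}
 (\Delta F)_s=(\bar\partial+2u_s)F_{ss}-2KF_s.
\end{equation}

Suppose that $u$ is real in some coordinate. The relation
$\partial u=\bar\partial\lambda$ then gives the Liouville form
$$
 u=X(x)+Y(y),\qquad \lambda=X(x)-Y(y).
$$
Neither $X$ nor $Y$ is constant, so we can use them as coordinates. Put
$$
 \E_\alpha=(X-Y)\partial_X\partial_Y-\alpha(\partial_X-\partial_Y).
$$
A function annihilated by two different $\E_\alpha$ is affine in $u$.
For real $F$, direct differentiation gives
\begin{equation}\label{im}
 \Ima F_{ss}=-\frac{2X'Y'}{\lambda^3}\,\E_{-1/2}F,\qquad
 K=-\frac14\,\partial_X\partial_Y\frac{X'^2+Y'^2}{X-Y}.
\end{equation}
The last fraction is annihilated by $\E_1$, and
$\partial_X\partial_Y\E_\alpha=\E_{\alpha+1}\partial_X\partial_Y$. Hence
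$$
 \E_2K=0,\qquad \E_3K_{XY}=0,\qquad
 \Ima K_{ss}=-\tfrac52\lambda^{-2}X'Y'K_{XY}.
$$
From this we obtain the following fact.

\medskip\noindent
$(*)$ {\it If $u$ is real and $\Ima K_{ss}$ is constant, then $K$ is
affine in $u$.}
\medskip

If the constant is zero, then $\E_{-1/2}K=\E_2K=0$ and we are done.
Otherwise $K_{XY}$ is a nonzero multiple of $\lambda^2/(X'Y')$. With
$a(X)=-\partial_X\ln|X'|$ and $b(Y)=-\partial_Y\ln|Y'|$, the equation
$\E_3K_{XY}=0$ becomes
$$
 ab\,\lambda^2-5(a-b)\lambda=14.
$$
For each fixed $Y$ this makes $a$ a rational function of $X$ with a pole
at $X=Y$. That is impossible, since $a$ does not depend on $Y$.

\subsection{Dependence on $s$}

The argument here is in the spirit of the classification of operators
with invariant monomial subspaces \cite{PoT}. Fix $t$. If $P\psi=0$, then
(\ref{PT}) gives $P^2T_-\psi=0$, so $T_-\psi$ is an exponential
polynomial in $s$. Apply this to a basis of the kernel of a cubic factor
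of $P$. Its Wronskian is a pure exponential, so Cramer's rule shows that
$u,v_-,w_-$ are exponential polynomials too:
$$
 T_-=\sum_{\kappa,r}e^{\kappa s}s^ra_{\kappa,r}(p),\qquad
 \deg a_{\kappa,r}\le2.
$$
The exponents $\kappa$ are integer combinations of the roots of $P$. Near
a generic point the roots, exponents and coefficients are analytic in
$t$, and the multiplicity $m(\mu)$ of each root $\mu$ is constant.
The coefficient of $e^{\kappa s}s^r$ in (\ref{PT}) gives
\begin{equation}\label{mod}
 \sum_{i\ge0}\binom{r+i}i a_{\kappa,r+i}(p)\,P^{(i)}(p+\kappa)
 \equiv\delta_{\kappa0}\delta_{r0}\,pP_t \pmod P.
\end{equation}

For $\kappa\ne0$ let $R_\kappa=P(p)/\gcd(P(p),P(p+\kappa))$. The roots of
$P$, with multiplicities, split into $\deg R_\kappa$ $\kappa$-strings.
Their upper ends are the roots of $R_\kappa$, and their lower ends are
the roots of $R_{-\kappa}$. We need three consequences of (\ref{mod}).

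(a) {\it If an exponent $\kappa\ne0$ occurs in $T_-$, there are at most
two $\kappa$-strings, and $e^{\kappa s}$ is accompanied by no power of
$s$.} Let $d$ be the highest power. Eq. (\ref{mod}) with $r=d$ says that
$R_\kappa$ divides $a_{\kappa,d}$, which proves the first claim. If
$d\ge1$, the equation with $r=d-1$ forces $a_{\kappa,d}(\mu)=0$ whenever
$m(\mu)=m(\mu+\kappa)>0$. For one string there are $n-1>2$ such points,
which is too many. For two strings $a_{\kappa,d}$ is proportional to
$R_\kappa$, so there can be no such point. Then either $P$ has just two
roots, both simple, or the multiplicities along the strings are $(2)$,
$(1,2)$, $(2,1)$ or $(1,2,1)$. In all these cases $n\le4$.

(b) {\it Two nonzero exponents have ratio $\pm1$, $\pm2$ or
$\pm\frac12$.} Since $n\ge5$, some $\kappa$-string has three consecutive
points. Two of them lie in one $\kappa'$-string, so $2\kappa/\kappa'$ is
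an integer. By symmetry $2\kappa'/\kappa$ is an integer too.

(c) {\it If the part with $\kappa=0$ has degree $d\ge2$ in $s$, then $P$
has at most two distinct roots. If $d\ge4$, then $P=p^n$.} The equation
with $r=d-1$ shows that $a_{0,d}$ vanishes at every root. So there are at
most two, and one of them has multiplicity $m\ge3$. For $d\ge4$, expand
the equations with $r=d-2$ and $r=d-3$ at this root $\mu$:
$$
 a_{0,d-1}(\mu)=-\tfrac d2(m-1)\,a_{0,d}'(\mu)
 =-\tfrac d3(m-2)\,a_{0,d}'(\mu).
$$
Thus $\mu$ is a double zero of $a_{0,d}$. It is therefore the only root
of $P$, and it equals zero.

\subsection{The metric}

Suppose first that $u$ is a polynomial in $s$. Its degree is at least
four, because $K_{ss}\ne0$. By (c), $P=p^n$, and $T_-$ preserves the
polynomials of degree less than $n$. The part of $T_-$ that raises the
degree by $k$ is $s^kq(sp)$ with $\deg q\le2$. For $k\ge3$, $q$ must
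vanish at $n-1$, $n-2$ and $n-3$, so $q=0$. Hence
\begin{equation}\label{quartic}
 \deg u\le4,\qquad K_{sss}=0.
\end{equation}
A change of $z$ now makes $K_{ss}=1$. Eq. (\ref{lap}) gives
$(\Delta K+K^2)_s=2u_s$, so a shift of $s$ makes $u$ real. By $(*)$, $K$
is affine in $u$. Then $K_{ss}$ is a constant multiple of $K$, which
contradicts $K_{ss}=1$ because $K$ is not constant.

So $u$ contains a nonzero exponent. We change $z$ to make it constant,
and by (b) all exponents are then constant. There is a string with at
least three points, so by (c) the part with $\kappa=0$ is at most linear
in $s$. Eq. (\ref{mod}) with $\kappa=r=0$ gives
$a_{0,1}(\mu)=-\mu\,d\mu/dt$ at each root. The points of the long string
have a common velocity $c(t)$, so $a_{0,1}=-cp$. Then every root that is
not identically zero has the velocity $c$. As the roots sum to zero,
$c=0$. Thus {\it $P$ has constant coefficients, and $T_-$ contains no
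powers of $s$.}

By (b), the nonzero exponents come in at most two sizes. Suppose that
both occur in $u$, and scale them to $\pm1,\pm2$:
$$
 u=u_0(t)+\sum_{k=\pm1,\pm2}u_k(t)e^{ks}.
$$
The long $1$-string meets two classes modulo $2$, and these must contain
both $2$-strings. So the roots differ by integers. They are then real,
and $\tau_2=-\frac12\sum\mu^2$ is a negative constant. By (\ref{tau2}), a
shift of $s$ makes $u$ real. From $\partial_t=\bar\partial-u\D$ one
finds $X_t=-2YX_s$ and $Y_t=-2XY_s$, and hence
$$
 u_t=-2(XY)_s,\qquad (XY)_t=2XYu_s-2u(XY)_s.
$$
By the first equation, $XY$ is $-\frac12u_0's$ plus a Laurent polynomial
in $e^s$. The terms linear in $s$ in the second one give
$u_0''=2u_0'u_s$, so $u_0$ is constant. The identity
$(\D^2-1)(\D^2-4)u=4u_0$ reads
$$
 K_{ss}=5K+2u-2u_0.
$$
By $(*)$, $K=-\frac12\sum k^2u_ke^{ks}$ is affine in $u$. This is
impossible when both sizes occur.

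Therefore $u$ has nonzero exponents of one size only. We scale them to
$\pm2$ and shift $s$ to obtain (\ref{u}). Then $u=-K/2$ is real and
(\ref{cov}) holds with $\omega=1$. As shown in Section \ref{exist}, the
metric is biquadratic. Both $u_\pm$ are nonzero, since otherwise
$(\ln|u|)_{ss}=0$.

\subsection{The fields}

By (\ref{tau2}), $U=\eta K+h(t)$ with
\begin{equation}\label{eta}
 \eta=\frac{n^2+2}{12}+\frac{\tau_2}{2n}.
\end{equation}
The function $K$ is not harmonic, because $\Delta u$ contains the term
$8u_+^2e^{4s}$. Since $U$ is real, $\eta$ is real and $h$ is constant. We
drop this constant. Also $B=\frac12(n-2)K-\frac12(v_-)_s$ contains only
nonzero exponents.

An exponent that occurs in $T_-$ but not in $u$ has a coefficient of
degree at most one in $p$. The roots then form a single string with that
step. The step cannot be $\pm4$, for then there would be $n$ strings with
step $2$. Two possibilities remain.

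If an exponent $\pm1$ occurs, then $P=\Pi_n(p;1)$. There are two
$2$-strings, so $a_{\pm2,0}=u_\pm R_{\pm2}$. These are the coefficients
of $T(\frac{n+1}2,\frac{n-1}2)$, which contributes nothing to $B$. Hence
$B_{ss}=B$. By (\ref{BL}) and (\ref{eta}) the system belongs to series I.

If no exponent $\pm1$ occurs, then $B_{ss}=4B$, and (\ref{im}) gives
$\E_{-1/2}B=0$. Eq. (\ref{lap}) with $F=B$ is equivalent to
$$
 \tfrac14\,d\Delta B=\lambda(B_X\,dX-B_Y\,dY)+2B\,du+u\,dB.
$$
The right side is closed only if $\E_1B=0$. So $B$ is affine in $u$, and
$B_{ss}=4B$ leaves $B=\beta K$. By (\ref{BU}), after a choice of $\chi$,
we have $T_-=T(\alpha_1,\alpha_2)$ for some complex constants $\alpha_i$.

If the roots form one $2$-string, the system belongs to series II. If
they form two, (\ref{Ta}) shows that the upper ends are the $\alpha_i-1$
and the lower ends are the $1-\alpha_i$. The ends can be paired in two
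ways. In one, each string is symmetric and has $\alpha_i$ points, which
is series III. In the other, both strings have
$\frac12(\alpha_1+\alpha_2)$ points, which is series IV. In either case
$\alpha_1+\alpha_2=n$, so $B=0$. The completeness is proved.

\section{Triaxial sphere and a quasi-exactly solvable two-spin system}
\label{sphere}

Let $C=\mathop{\rm diag}(c_1,c_2,c_3)$ be positive, let $\bg$ run over the
unit sphere, and put
$$
 \Gamma=(C\bg,\bg),\qquad \bm=\frac{C^{1/2}\bg}{\sqrt\Gamma},\qquad
 b=\sqrt{\frac{\det C}\Gamma},\qquad k_a=\sqrt{\frac{\det C}{c_a}}.
$$
Consider the smooth metric and magnetic field
\begin{equation}\label{sph}
 \frac{d\bg^2}\Gamma,\qquad
 B=\tfrac12\Phi\,b+{\bf h}\cdot\bm,\qquad
 \Phi\in\mathbb N,\quad{\bf h}\in\mathbb R^3.
\end{equation}
In the coordinate $z=(\gamma_1+i\gamma_2)/(1+\gamma_3)$ they belong to
series I, with $N=(1+z\bar z)^2\,\Gamma$. One finds
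\begin{gather}
 K=\tr C-2(C\bm,\bm),\label{K}\\
 \omega^2=c_3(c_2-c_1)(1+t^4)+2(2c_1c_2-c_1c_3-c_2c_3)\,t^2.\notag
\end{gather}
The flux of $B$ is $2\pi\Phi$. So $H_\pm$ act in line bundles with
$\Phi\pm n$ flux quanta, and by covariance $Q$ is globally defined.

For distinct $c_a$ the quartic $\omega^2$ has four distinct zeros. A
continuous isometry group would consist of M\"obius maps fixing them, so
there is none. There are no local Killing vectors either, because on a
simply connected analytic surface they extend globally \cite{Nom}.

\medskip\noindent{\bf Algebraic levels.} {\it For series {\rm I} with the
data (\ref{sph}), the kernel of $Q$ has dimension $n\Phi$. On it $H_-$
acts as the matrix
\begin{equation}\label{top2}
 {\sf H}=\sum_{a=1}^3\Bigl(k_aJ_aS_a-\tfrac12c_aJ_a^2+h_aJ_a\Bigr)
 +\frac{n^2-1}{16}\tr C,
\end{equation}
where $\bf J$ and $\bf S$ are commuting spins of magnitudes
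$j=\frac12(n-1)$ and $l=\frac12(\Phi-1)$.}
\medskip

To prove this we replace $s$ by $\xi=(m_1+im_2)/(1+m_3)$. The map
$\bg\mapsto\bm$ is a diffeomorphism that preserves orientation. Hence
$M=\D\xi$ does not vanish, and $(\xi,t)$ are coordinates on the
complexified surface, with $\D=M\partial_\xi$. In this section
$\partial_t$ is taken at fixed $\xi$. The chart $(1/\xi,1/t)$ at the
south pole is treated in the same way.

Introduce the null vectors
$$
 {\bf e}=(1-t^2,\,-i(1+t^2),\,-2t),\qquad
 {\bf f}=(1-\xi^2,\,i(1+\xi^2),\,-2\xi).
$$
They obey
\begin{gather*}
 \D\bg=\Gamma{\bf e},\qquad \bg\times{\bf e}=i{\bf e},\qquad
 \bg\cdot{\bf e}'=-2,\\
 d\xi=\tfrac12{\bf f}\cdot d\bm,\qquad \bm\times{\bf f}=-i{\bf f}.
\end{gather*}
Let $\bo(t)$ have the components $k_ae_a$. Then $\bo^2=\omega^2$,
$\bo\cdot\bm=0$, $\bo'\cdot\bm=-2b$, and
\begin{equation}\label{Dm}
 \D\bm=\sqrt\Gamma\,C^{1/2}{\bf e}-(C\bg,{\bf e})\,\bm=i\bo\times\bm,
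 \qquad M=\tfrac12\bo\cdot{\bf f}.
\end{equation}
The null vector $\br=-{\bf f}/(2M)$ is orthogonal to $\bm$, and
$\br\cdot\bo=\br\cdot\D\bm=-1$. We need three identities:
\begin{equation}\label{three}
 \D\br=\bm,\qquad \bar\partial=\partial_t+(C\br,\br)\D,\qquad
 (C\br,\D\bm)=(C\bm,\bm)-\tr C+b.
\end{equation}

The first holds because $\D\br$ is orthogonal to $\br$ and $\bo$, while
$\bm\cdot\D\br=1$. For the second, note that
$d\xi=\frac12\Gamma^{-1/2}C^{1/2}{\bf f}\cdot d\bg$ and that
$C^{1/2}{\bf f}$ is orthogonal to $\bg$. So the squared gradient of $\xi$
is $M\bar\partial\xi=\frac14(C{\bf f},{\bf f})$. For the third, the
vector $\br^*=-\frac12(\bo+\D\bm)$ is null and orthogonal to $\bm$, with
$\br\cdot\br^*=1$. Hence $\tr C=(C\bm,\bm)+2(C\br,\br^*)$. It remains to
use $(C\br,\bo)=b\,\br\cdot\D\bm=-b$, which follows from (\ref{Dm}).

Now realize the two spins as
$$
 {\bf J}=-\tfrac12({\bf f}\,\partial_\xi-j{\bf f}'),\qquad
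 {\bf S}=\tfrac12({\bf e}\,\partial_t-l{\bf e}').
$$
Then $\sf H$ is a global differential operator on the sphere. It acts in
the line bundle pulled back from ${\cal O}(2j,2l)$ on
$\mathbb{CP}^1\times\mathbb{CP}^1$. Put
$\rho=\bo'\cdot\br=-M_t/M$, so that $\D\rho=-2b$. We have
$M^{-j}{\bf J}M^j=\br\D-j\bm$, and therefore
\begin{align*}
 -2M^{-j}\sum k_aJ_aS_a\,M^j
 &=\bigl(\partial_t+(1-j+l)\rho\bigr)\D+2j(l+1)b,\\
 M^{-j}\sum c_aJ_a^2\,M^j
 &=(C\br,\br)\D^2+(1-2j)(C\br,\bm)\D\\
 &\quad-j(C\br,\D\bm)+j^2(C\bm,\bm).
\end{align*}
By (\ref{three}), the operator $-2M^{-j}{\sf H}M^j$ has the form
(\ref{L}), with
\begin{align*}
 v&=(1-j+l)\rho+(1-2j)(C\br,\bm)-2{\bf h}\cdot\br,\\
 w&=2j(l+1)b-j(C\br,\D\bm)+j^2(C\bm,\bm)+2j\,{\bf h}\cdot\bm
 -\tfrac12j(j+1)\tr C.
\end{align*}
Using (\ref{K}) and (\ref{three}) once more, we get
$$
 \D v=(n-2)K-2B,\qquad w=(n-1)B-\tfrac18(n-1)(n-3)K.
$$
These are exactly the values that (\ref{L}) assigns to $H_-$ in series I.
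So $\sf H$ and $H_-$ are locally conjugate by a function. Two such
functions differ by a constant factor. Since the sphere is simply
connected, the two operators are conjugate globally.

Finally, $M^j\D M^{-j}=-\bo\cdot{\bf J}$. On the polynomials in $\xi$ of
degree at most $2j$, this operator has the characteristic polynomial
$\Pi_n(p;\omega)$. Hence the local zero modes of $Q$ are exactly these
polynomials, with coefficients depending on $t$. Regularity on the whole
sphere means that the coefficients are polynomials of degree at most
$2l$. This space is the product of the two spin representations, which
proves the statement.

For example, $n=2$ and $\Phi=1$ give the levels
$\frac1{16}\tr C\pm\frac12|{\bf h}|$. For $n=\Phi=2$ and ${\bf h}=0$ they
are
$$
 \tfrac1{16}\tr C+\tfrac14(\epsilon_1k_1+\epsilon_2k_2+\epsilon_3k_3),
 \qquad \epsilon_a=\pm1,\quad \epsilon_1\epsilon_2\epsilon_3=-1.
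$$
For $C=1$ and ${\bf h}=0$ the matrix (\ref{top2}) is
${\bf J}\cdot{\bf S}$ plus a constant, and it reproduces Landau levels of
the monopole.

\section{Surfaces of revolution and type A supersymmetry}
\label{red}

A one-dimensional system of type A \cite{AST,Tan} consists of
Hamiltonians $h_\pm=-\frac12\partial_q^2+V_\pm(q)$ with
${\cal P}_nh_-=h_+{\cal P}_n$, where
$$
 {\cal P}_n=\bigl(\partial_q+{\cal W}-(n-1)E\bigr)\cdots
 \bigl(\partial_q+{\cal W}-E\bigr)\bigl(\partial_q+{\cal W}\bigr).
$$
We take ${\cal W}(q)$, $E(q)$ and $V_\pm(q)$ real.

\medskip\noindent{\bf Reduction.} {\it Every such system is the sector
$p_y=0$ of a system (\ref{Hpm}), (\ref{def}) on the surface with metric
$dq^2+\varrho(q)^2dy^2$, where $\varrho'/\varrho=E$. Its supercharge has
the normal form $P=p^n$.}
\medskip

Indeed, put $s=\int\varrho\,dq$ and $G=\int{\cal W}\,dq$. Then
${\cal P}_n=\varrho^ne^{-G}\partial_s^n\,e^G$. The operators
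$$
 T_-=-2e^Gh_-e^{-G},\qquad
 T_+=-2\varrho^{-n}e^Gh_+e^{-G}\varrho^n
$$
have the form $\varrho^2p^2+v_\pm p+w_\pm$ with $p=\partial_s$. Their
coefficients are real functions of $s$, and $p^nT_-=T_+p^n$.

On the surface take $x=\int dq/\varrho$. Then $\lambda=\varrho^2$,
$\D s=1$ and $u=\varrho^2$. So $\cL_\pm=\partial_t\,p+T_\pm$ are of the
form (\ref{L}) with real fields and potentials, and they obey (\ref{PT}).
The functions $\chi_\pm$ can be chosen independent of $y$. On functions
independent of $y$, the operators $\cL_\pm$ and $P$ reduce to $T_\pm$ and
$\partial_s^n$, as required.

The curvature of this surface is $K=-E'-E^2$. The argument that led to
(\ref{quartic}) shows that for $n\ge3$ the function $\varrho^2$ is a
polynomial in $s$ of degree at most four. The curvature is constant only
if this degree is at most two. The cubic and quartic cases, which contain
the elliptic potentials, thus lie on surfaces excluded by the
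Dolan--Grady relations.

\section*{Discussion and Outlook}

We end with the main conclusions and their limits.
\begin{itemize}
\item\it Holomorphic supersymmetry of every order exists at variable
curvature.
\end{itemize}
The constant $\omega^2$ of Ref.~\cite{KP} becomes the discriminant
(\ref{om}), and the Hamiltonian acquires a spin connection and a term
$\eta K$. There is no conflict with Ref.~\cite{KP2}, whose conclusion
concerns the Dolan--Grady relations. Those relations are sufficient for
the supersymmetry but not necessary. In series II the supercharge is, up
to multiplication by functions, the classical Bol operator $\partial^n$
\cite{Bol}. Magnetic flows on Liouville surfaces are much studied in the
theory of quadratic integrals \cite{Yeh,MS}, and we claim no novelty for
the metrics or for the classical flows.
\begin{itemize}
\item\it For $n\ge5$ the four series exhaust all surfaces without Killing
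vectors.
\end{itemize}
We have not classified the orders $n=3,4$, where the roots of $P$ need
not form long strings. Nor have we classified the surfaces with Killing
vectors, apart from the planar statement of Section \ref{form}. The
anticommutator of the supercharges (\ref{Q}) has the principal symbol of
$(2H)^n$, and its lower terms remain to be computed.
\begin{itemize}
\item\it On the triaxial sphere, $n\Phi$ levels are found algebraically
without any cyclic coordinate.
\end{itemize}
The explicit levels in Refs.~\cite{KP,KP2} were obtained for fields with
a continuous symmetry. The passage from spin Hamiltonians to particles on
curved surfaces goes back to Shifman and Turbiner \cite{ST} and, with a
magnetic field, to Zaslavskii \cite{Zas}. The quadratic part of
(\ref{top2}) has the form of the Steklov top on $so(4)$, and realizations
of such tops by differential operators are studied in Ref.~\cite{AMS}.
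Here the top appears as the whole zero-mode sector of a smooth
self-adjoint problem on a closed surface. We have not determined where
these levels lie in the full spectrum.
\begin{itemize}
\item\it The general real supersymmetry of type A is a reduction of a
holomorphic one.
\end{itemize}
This answers the question of Ref.~\cite{KP} affirmatively for all orders.
The function $E$, which makes the one-dimensional supercharge
non-holomorphic, is the geodesic curvature of the parallels of the
surface.

\end{document}
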